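# A short proof that sparse graphs are injectively (Δ+2)-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Kim and Yu proved that every graph with maximum degree $\Delta\ge4$ and maximum average degree less than $14/5$ has an injective coloring with $\Delta+2$ colors. We give a proof of about one page that treats all $\Delta\ge 4$ at once, works for list coloring, and uses no outside results. A few more lines extend the theorem to maximum average degree exactly $14/5$ and recover the companion theorem for $\Delta=3$.

## 1. Introduction

Graphs are finite and simple. A vertex coloring of $G$ is *injective* if any two vertices with a common neighbor receive different colors. Equivalently, it is a proper coloring of the graph $G^{(2)}$ on $V(G)$ in which two vertices are adjacent when they have a common neighbor in $G$. The least number of colors needed is denoted by $\chi_i(G)$. This parameter was introduced by Hahn, Kratochvíl, Širáň and Sotteau [11]. We write $\operatorname{mad}(G)$ for the maximum average degree of a nonempty subgraph of $G$.

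We give a new proof of the following theorem.

**Theorem 1** (Cranston, Kim and Yu [6]). *Let $\Delta\ge4$, and let $G$ be a graph with maximum degree at most $\Delta$ and $\operatorname{mad}(G)<14/5$. If every vertex is given a list of $\Delta+2$ colors, then $G$ has an injective coloring from these lists. In particular, $\chi_i(G)\le\Delta+2$.*

The theorem is stated in [6] for ordinary coloring, with a remark that the proof also works for lists.

### Previous work

Doyon, Hahn and Raspaud [8] had obtained the bound $\Delta+3$ when $\operatorname{mad}(G)<14/5$. For large maximum degree, better bounds than Theorem 1 are known. Bonamy, Lévêque and Pinlou showed that lists of size $\Delta+1$ suffice when $\Delta\ge17$ and $\operatorname{mad}(G)<3$ [1]. They also showed that lists of size $\Delta$ suffice when $\operatorname{mad}(G)<3-\varepsilon$ and $\Delta$ is large in terms of $\varepsilon>0$ [2]. See [7] for background.

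To my knowledge, the only previous proof of Theorem 1 for all $\Delta\ge4$ is the original one. It consists of separate arguments for $\Delta=4$, $\Delta=5$ and $\Delta\ge6$. Each has four or five local reducible configurations, and there are fifteen discharging rules in total. The cases $\Delta=4$ and $\Delta=5$ each also use an auxiliary graph built by splitting vertices, a second discharging phase with a bank, and the characterization of degree-choosable graphs.

### What is new

We take a minimal uncolorable induced subgraph of $G^{(2)}$ and count incidences between its vertices and the neighborhoods of $G$. This separates the two roles of a vertex: it needs a color, and it forces its neighbors to have different colors.

With these roles separated, a single minimum-degree inequality replaces all the local reducible configurations of [6]. One further configuration is colored by hand, and one table replaces all the discharging rules. There are no cases on $\Delta$.

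Section 2 contains the whole proof. Section 3 shows that $\operatorname{mad}(G)\le14/5$ suffices, which is slightly more than is claimed in [6]. It also gives a short proof of the other theorem of [6].

### Borrowed ideas

The configuration in Step 2 is the "cycle with a hat" of [6], and we color it by Vizing's argument [12]. Its reducibility is a special case of the results on low-degree vertices and degree-choosability of Gallai [10], Borodin [3], and Erdős, Rubin and Taylor [9]. Using a restriction on cycles to give each deficient vertex its own donor goes back to Borodin [4] and to Borodin, Kostochka and Woodall [5]. None of these results is assumed below.

## 2. Proof of Theorem 1

Suppose that $G^{(2)}$ has no proper coloring from the given lists. Choose a minimal set $X\subseteq V(G)$ such that $H=G^{(2)}[X]$ has no such coloring. Common neighbors are always taken in the whole of $G$, so they need not lie in $X$.

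Every vertex $x$ of $H$ has degree at least $\Delta+2$, since otherwise a coloring of $H-x$ would extend to $x$.

### Step 1. Points and lines

Call the elements of $X$ *points*. Let $Y$ be the set of vertices of $G$ with at least two neighbors in $X$. The sets $X$ and $Y$ may overlap. Each $y\in Y$ defines a *line* $N_G(y)\cap X$. Lines defined by different vertices count as different, even if they are equal as sets.

Every line has size between $2$ and $\Delta$, and two points are adjacent in $H$ exactly when they lie on a common line. So if a point $x$ lies on exactly $d$ lines, of sizes $s_1\le\dots\le s_d$, then

$$
\Delta+2\;\le\;\deg_H(x)\;\le\;\sum_{i=1}^{d}(s_i-1). \tag{1}
$$

Since every term of the sum is at most $\Delta-1$, it follows that

$$
d\ge2\qquad\text{and}\qquad\sum_{i=1}^{d-1}(s_i-1)\ge3. \tag{2}
$$

Let $I$ be the number of point–line incidences, that is, of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. An edge of $G$ gives such a pair only if both its ends are in $X\cup Y$. It gives two pairs only if both its ends are in $X\cap Y$. Write $e(A)$ for the number of edges of $G[A]$. As $|X\cup Y|+|X\cap Y|=|X|+|Y|$, we obtain

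$$
2I\;\le\;2e(X\cup Y)+2e(X\cap Y)\;\le\;\operatorname{mad}(G)\,\bigl(|X|+|Y|\bigr). \tag{3}
$$

### Step 2. Each weak point gets its own line

Call a point *weak* if $d=2$ and $s_1=4$. For a weak point $x$, the sum in (1) is at most $3+(\Delta-1)$, so equality holds throughout (1). Hence $\deg_H(x)=\Delta+2$, and the two lines through $x$ have no other point in common.

Let $F$ be the graph whose vertices are the lines and whose edges are the weak points, each joining its two lines. By the previous paragraph, $F$ is simple. Two weak points are adjacent in $H$ exactly when they share an end in $F$.

**Claim.** *Every component of $F$ is a tree or a cycle.*

*Proof.* Suppose some component is neither, and let $C$ be a shortest cycle in it. Since $C$ has no chord and is not the whole component, some edge $z$ has exactly one end on $C$. List the edges of $C$ in cyclic order as $x_1,\dots,x_m$, so that $x_1$ and $x_m$ meet $z$. In $H$, the set $S=\{x_1,\dots,x_m,z\}$ induces the cycle $x_1\cdots x_m$ together with the two edges $zx_1$ and $zx_m$.

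By minimality, we can color $H-S$. Every point of $S$ has degree $\Delta+2$ in $H$, so it still has at least as many available colors as it has neighbors in $S$.

Reserve two of the colors available at $z$. The point $x_1$ has at least three available colors, so give it one that is not reserved. Next color $x_2,\dots,x_m$ greedily in this order. This is possible because each has an uncolored neighbor when its turn comes (for $x_m$, this neighbor is $z$). Finally, give $z$ a reserved color different from the color of $x_m$. We have colored $H$, a contradiction. ∎

Orient each tree component of $F$ away from a root and each cycle component cyclically. Assign each edge to its head. This assigns to every weak point one of its two lines, and no line is assigned twice. Call these incidences *special* and all others *ordinary*. Only lines of size at least $4$ can have a special incidence.

### Step 3. Counting

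Each incidence divides $10$ units between its line and its point as follows.

| Incidence | To the line | To the point |
|---|:-:|:-:|
| ordinary, line of size $2$ | 7 | 3 |
| ordinary, line of size $3$ | 5 | 5 |
| ordinary, line of size $4$ | 4 | 6 |
| ordinary, line of size at least $5$ | 3 | 7 |
| special | 2 | 8 |

*Every line receives at least $14$.* Lines of sizes $2$ and $3$ receive $14$ and $15$, respectively. A larger line has at most one special incidence. So a line of size $4$ receives at least $4+4+4+2$, and a line of size at least $5$ receives at least $3+3+3+3+2$.

*Every point receives at least $14$.* By (2), we have $d\ge2$.

- If $d=2$, then $s_1\ge4$ by (2). A weak point receives at least $8+6$, and any other point receives $7+7$.
- If $d=3$ and $s_1\ge3$, the point receives at least $5+5+5$.
- If $d=3$ and $s_1=2$, then $s_2\ge3$ by (2). Also $s_2+s_3\ge\Delta+3\ge7$ by (1), so $s_3\ge4$. The point receives at least $3+5+6$.
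- If $d=4$, then $s_4\ge3$ by (1), and the point receives at least $3+3+3+5$.
- If $d\ge5$, the point receives at least $5\cdot3$.

Therefore $10I\ge14(|X|+|Y|)$. By (3), this gives $\operatorname{mad}(G)\ge14/5$, a contradiction. Theorem 1 is proved. ∎

## 3. Two by-products

The hypothesis on $\operatorname{mad}(G)$ was used only in the last line of the proof. Examining the case of equality gives a slightly stronger statement.

**Proposition 2.** *Theorem 1 remains true when $\operatorname{mad}(G)=14/5$.*

*Proof.* Apply Steps 1–3 to a counterexample. By (3), every point and every line receives exactly $14$. In particular, no line has size $3$. A point with $d=3$ would then receive at least $3+6+6$, and a point with $d=4$ at least $3+3+3+6$. A point with $d\ge5$ also receives at least $15$. So every point has $d=2$, and by (2) every line has size at least $4$.

Such a line receives at least $15$ unless it has a special incidence. Hence every line has one, and $F$ has as many edges as vertices. By the Claim, all components of $F$ are cycles. In particular there is a weak point, and so there is a line of size $4$. All four points of this line are weak, so the line has degree $4$ in $F$, a contradiction. ∎

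The second theorem of [6] needs only Step 1. Its constant is best possible, as shown in [6] by the incidence graph of the Fano plane with one vertex deleted.

**Theorem 3** (Cranston, Kim and Yu [6]). *If $G$ has maximum degree at most $3$ and $\operatorname{mad}(G)<36/13$, then $G$ has an injective coloring from any lists of size $5$.*

*Proof.* Suppose not, and define points and lines as above with $\Delta=3$. Step 1 did not use $\Delta\ge4$. Each point lies on at most three lines, each of size at most $3$. By (1), it lies on exactly three, of sizes $(2,3,3)$ or $(3,3,3)$. Hence $I=3|X|$ and, with $\ell$ ranging over lines,

$$
|Y|=\sum_{x\in X}\ \sum_{\ell\ni x}\frac1{|\ell|}\le\Bigl(\frac12+\frac13+\frac13\Bigr)|X|=\frac76|X|.
$$

Now (3) gives $\operatorname{mad}(G)\ge 6/(1+\frac76)=36/13$, a contradiction. ∎

**Remark.** The minimum-degree inequality (1) alone cannot prove Theorem 1. Let $G$ be obtained from $K_5$ by subdividing every edge once, so that $\Delta=4$. A subgraph of $G$ with $m$ edges has at least $m/2+m/4$ vertices, so $\operatorname{mad}(G)\le8/3$. Yet $G^{(2)}$ contains the line graph of $K_5$, which is $(\Delta+2)$-regular. Some further coloring argument, such as Step 2, is therefore needed.
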